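# Limits of Row Selection: Real Matrices Need Not Have Low-Stretch Bases

Claude

*Autonomous unpublished manuscript*

**Abstract**—Every connected weighted graph has a spanning tree of nearly logarithmic average stretch. Stretch is also defined for a subset of the rows of any matrix, where it is a sum of Cramér–Rao bounds, but the general guarantee is only linear in the dimension. In this paper, we show that the graph theorem does not extend to matrices. There are real $2k\times k$ matrices in which every row basis has average stretch at least $\sqrt k/4$, and a polynomial lower bound persists with three nonzero entries per row. We then allow $p$ extra rows, in the regime where the numbers of columns and of discarded rows are both proportional to the number $n$ of rows. We prove that the volume sampling bound is asymptotically exact when $p\gg\sqrt n$, and that the optimal total stretch of a Gaussian matrix has order $n^2/(p+\sqrt n)$ for every $p$.

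## I. Introduction

Choosing a few linear measurements from many is a basic step in sensor selection, model reduction, and preconditioning [1]–[3]. A natural figure of merit is the total variance with which the discarded measurements can be predicted from the retained ones. When the measurements are potential differences across the edges of a graph, a minimal selection is a spanning tree, and this variance is the total stretch of the remaining edges [3], [4].

For graphs, the problem is well understood. Following Alon, Karp, Peleg, and West [5], Abraham and Neiman [6] proved that a connected graph with $n$ edges and $k+1$ vertices has a spanning tree of total stretch $O(n\log k\log\log k)$. Square grids require $\Omega(n\log k)$ [5].

For a general $n\times k$ matrix, greedy deletion and volume sampling give total stretch at most $k(n-k)$ [4], [7]. Avron and Boutsidis [4] identified the spanning tree problem as a special case of this matrix problem. The comparison leaves a basic question: are low-stretch bases special to graphs, or does every matrix have one? For $n=2k$, the published bounds for real matrices that we know of leave the exponent of $k$ anywhere between 1 and 2. The spectral-norm counterpart is the conjecture of Goreinov, Tyrtyshnikov, and Zamarashkin [8], which is known for two columns [9] and open in general.

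Here we answer the question and quantify the effect of oversampling. Our contributions are the following.

- We show that real matrices need not have low-stretch bases. For $n=2k$, we raise the lower bound from order $k\log k$ to $k^{3/2}/4$. We also give bounds for all shapes and for rows with three nonzero entries.
- We determine the worst-case stretch, including its leading constant, when the dimensions are proportional and the number of extra rows is much larger than $\sqrt n$.
- We determine the order of the optimal stretch of a Gaussian matrix in the proportional regime, for every amount of oversampling.

The closest earlier technique is due to Szarek [10], whose tail bounds for the small singular values of a square Gaussian matrix are strong enough for exponentially large union bounds. They too yield the order $k^{3/2}$ in the square case, with an unspecified constant; we have not seen this consequence recorded. We use an exact identity instead, which covers oversampling and gives the sharp constant there.

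Section II defines the problem and collects the facts that we quote. Section III gives the lower bounds, and Section IV shows that they have the right order for Gaussian matrices. Section V concludes.

*Notation:* $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, $s_{\min}$ is the least singular value, and $B^+$ is the pseudoinverse. The matrix $A_S$ consists of the rows $a_i^T$ of $A$ with $i\in S$. A Gaussian matrix has independent $N(0,1)$ entries. Logarithms are natural.

## II. Problem Formulation

This section introduces the stretch of a selection and states the known results used later.

### A. Selection Model

Let $A\in\mathbb R^{n\times k}$ have rank $k$. Sensor $i$ observes $a_i^Tx$ in independent standard Gaussian noise, so a set $S$ of sensors has Fisher information matrix $A_S^TA_S$. We retain $m$ sensors, where $k\le m<n$, and write
$$p=m-k,\qquad \ell=n-m .$$

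**Definition 1 (Stretch).** The stretch of $S$ is
$$\operatorname{st}_A(S)=\sum_{i\notin S}a_i^T(A_S^TA_S)^{-1}a_i ,$$
with value $\infty$ if $A_S$ has rank less than $k$. The optimal and worst-case stretch are
$$\sigma_m(A)=\min_{|S|=m}\operatorname{st}_A(S),\qquad W(n,k,m)=\sup_A\sigma_m(A).$$

Stretch is unchanged when $A$ is multiplied on the right by an invertible matrix, and it does not increase when $S$ is enlarged. A *basis* is a set $S$ of $k$ rows with $A_S$ invertible. Its stretch is $\|A_{S^c}A_S^{-1}\|_F^2$, the sum of the squared coefficients that express the other rows in the basis. If $U$ has orthonormal columns and $U_S$ has rank $k$, then $\operatorname{st}_U(S)=\|U_S^+\|_F^2-k$.

The bound of [4], [7] gives a set of size $m$ with $\|U_S^+\|_F^2\le k(n-k+1)/(m-k+1)$. Equivalently,
$$W(n,k,m)\le\frac{k\ell}{p+1}.\tag{1}$$

### B. Gaussian Matrices

We use three standard facts.

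**(G1)** Let $A$ be Gaussian, fix $S$ with $|S|=m$, and put $r=\min\{k,\ell\}$ and $s=|k-\ell|$. The $r$ nonzero eigenvalues of $(A_S^TA_S)^{-1}A_{S^c}^TA_{S^c}$, in random order, have density on $(0,\infty)^r$ proportional to
$$\prod_i f_i^{(s-1)/2}(1+f_i)^{-n/2}\prod_{i<j}|f_i-f_j|\tag{2}$$
[11, Sec. 13.2]. Their sum is $\operatorname{st}_A(S)$.

**(G2)** An $a\times b$ Gaussian matrix $Z$ satisfies $\mathbb E\|Z\|\le\sqrt a+\sqrt b$ [12]. If $b\ge a+2$, then $\mathbb E\|Z^+\|_F^2=a/(b-a-1)$ [11].

**(G3)** If $F$ is $L$-Lipschitz for the Frobenius norm and $t\ge0$, then each of the events $F(Z)\ge\mathbb EF(Z)+t$ and $F(Z)\le\mathbb EF(Z)-t$ has probability at most $e^{-t^2/(2L^2)}$ [12].

## III. Lower Bounds on Stretch

We first bound the probability that one fixed selection has small stretch. We then apply the bound to bases and to oversampled selections.

### A. A Fixed Selection

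**Theorem 1.** Let $A$ be an $n\times k$ Gaussian matrix and fix $S$ with $|S|=m$. For every $D>p$ with $D\ge4$,
$$\mathbb P\Big\{\operatorname{st}_A(S)\le\frac{k\ell}{D}\Big\}\le\exp\Big(-\frac{(D-p)^2}{8(1+D/k)(1+D/\ell)}\Big).\tag{3}$$

*Proof.* See the Appendix. ∎

**Remark 1.** Comparing (3) with (1), a selection that performs as if it had $D$ extra rows, when it has only $p$, is exponentially rare in $(D-p)^2$. There are at most $2^n$ selections. Thus, in the proportional regime, searching through all of them is worth at most $O(\sqrt n)$ extra rows.

### B. Bases

**Theorem 2.** For every $k\ge400$, there is a real $2k\times k$ matrix $U$ with orthonormal columns such that every basis $S$ satisfies
$$\|U_S^{-1}\|_F^2-k=\operatorname{st}_U(S)>\tfrac14k^{3/2}.\tag{4}$$
Moreover, for all $1\le k<n$,
$$W(n,k,k)\ge\frac{k(n-k)}{80\sqrt{\min\{k,n-k\}}}.\tag{5}$$

*Proof.* Apply Theorem 1 with $\ell=k$, $p=0$, and $D=4\sqrt k$. Since $1+D/k\le6/5$, the right-hand side of (3) is at most $e^{-25k/18}$. There are fewer than $4^k$ subsets of size $k$, and $25/18>\log4$. Hence, with positive probability, every subset has stretch greater than $k^{3/2}/4$. Orthonormalizing the columns gives (4).

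For $k<400$, two stacked identity matrices have optimal stretch $k\ge k^{3/2}/20$. Thus, for every $k$, some $2k\times k$ matrix $A$ has $\sigma_k(A)\ge k^{3/2}/20$.

Suppose $n\ge2k$. Stack $j=\lfloor n/(2k)\rfloor\ge n/(4k)$ copies of $A$ and add zero rows. A basis of this matrix corresponds to a basis $S$ of $A$, and its stretch is
$$j(\operatorname{st}_A(S)+k)-k\ge n\sqrt k/80 .$$
This proves (5) for $k\le n/2$.

Finally, complete any $n\times k$ matrix $U$ with orthonormal columns to an orthogonal matrix $[U\ V]$. By Jacobi's identity for complementary minors, $U_S$ is invertible exactly when $V_{S^c}$ is. The relation $U^TV=0$ then gives
$$(U_{S^c}U_S^{-1})^T=-V_SV_{S^c}^{-1}.$$
Therefore $W(n,k,k)=W(n,n-k,n-k)$, which covers $k>n/2$. ∎

The rows of a graph's weighted incidence matrix have two nonzero entries of equal magnitude. We next show that allowing a third already rules out low stretch. The encoding of a dense system by three-variable equations is in the spirit of Kyng and Zhang [13].

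**Corollary 1.** There is a constant $c>0$ with the following property. For infinitely many $N$, there is a matrix of full column rank with $N$ rows, each a positive multiple of a $\{0,\pm1\}$ vector with at most three nonzero entries, in which every basis has stretch at least $cN(N/\log N)^{1/4}$.

*Proof.* Take $U$ from (4) and an integer $t$ with $12k^2\le2^t<24k^2$. Round the entries of $U$ toward zero to multiples of $2^{-t}$. The result $\tilde U$ satisfies $\|\tilde U-U\|\le1/(8k)$, so it has rank $k$. We claim that each of its bases satisfies
$$\|\tilde U\tilde U_S^{-1}\|_F^2\ge k^{3/2}/8.\tag{6}$$
Otherwise, since $s_{\min}(\tilde U)\ge7/8$,
$$\|\tilde U_S^{-1}\|_F<\tfrac87k^{3/4}/\sqrt8\le k .$$
A Neumann series then shows that $U_S$ is invertible, with
$$\|U_S^{-1}\|_F\le\tfrac87\|\tilde U_S^{-1}\|_F<k^{3/4}/2 .$$
This contradicts (4).

By repeated doubling and binary expansion, the integer linear map $y=2^t\tilde Ux$ can be computed by $g=O(k^2\log k)$ gates. Each gate defines a new variable as a copy of an earlier variable, or as the sum or difference of two distinct earlier variables. Form a matrix whose columns correspond to the $k+g$ variables and whose rows are:

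- the $g$ gate equations, each multiplied by a weight $w>0$;
- $j=\lceil g/(2k)\rceil$ copies of each of the $2k$ coordinate rows that read the outputs $y_i$.

The gate rows are independent, and their common kernel is parametrized by $x$. Hence the matrix has full column rank. It has $N=g+2kj\le4kj$ rows, and $N=O(k^2\log k)$.

If a basis omits a gate row, the expansion of that row must use an output row, with a coefficient proportional to $w$. The stretch of such a basis tends to infinity with $w$. The collection of bases is finite and independent of $w$, so we may fix $w$ such that all these bases have stretch at least $N\sqrt k$.

Any other basis consists of all gate rows and $k$ output rows, which index a basis $S$ of $\tilde U$. Restrict the expansions of the output rows to the kernel of the gate rows. Their coefficients on the selected output rows are then seen to be the rows of $\tilde U\tilde U_S^{-1}$. By (6), the stretch is at least
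$$jk^{3/2}/8-k\ge jk^{3/2}/16\ge N\sqrt k/64 .$$
Since $k\le N=O(k^2\log k)$, we have $k=\Omega(\sqrt{N/\log N})$, and the claim follows. ∎

### C. Oversampled Selections

**Theorem 3.** Let $\varepsilon>0$ and $K=4(1+2/\varepsilon)$. Suppose that $k,\ell\ge\varepsilon n$ and $n\ge K^2$. With probability at least $1-e^{-n}$, an $n\times k$ Gaussian matrix satisfies
$$\frac{k\ell}{p+K\sqrt n}\le\sigma_m(A)\le W(n,k,m)\le\frac{k\ell}{p+1}.\tag{7}$$
In particular, if $\varepsilon$ is fixed and $p/\sqrt n\to\infty$, then
$$W(n,k,m)=(1+o(1))\,\frac{k(n-m)}{m-k+1}.$$

*Proof.* Take $D=p+K\sqrt n$, so that $4\le D\le2n$. The right-hand side of (3) is at most
$$\exp\Big(-\frac{K^2n}{8(1+2/\varepsilon)^2}\Big)=e^{-2n}.$$
A union bound over at most $2^n$ subsets gives the first inequality in (7). The last is (1). ∎

**Remark 2.** For $p\gg\sqrt n$, no selection rule improves the leading constant of volume sampling, regardless of its running time. This holds even for a typical matrix. At $p=0$, however, the two ends of (7) differ by a factor of order $\sqrt n$. The next section shows that the lower end is the correct one for Gaussian matrices.

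## IV. Optimal Stretch of Gaussian Matrices

In this section, we find a basis of stretch $O(n^{3/2})$ in a Gaussian matrix. We first reduce the task to conditioning a Schur complement of order about $\sqrt n$. We then show that one of exponentially many such complements is well conditioned.

### A. Reduction to a Small Block

**Proposition 1.** Let $B\in\mathbb R^{(k-q)\times k}$ have full row rank, where $1\le q<k$. Let the columns of $V\in\mathbb R^{k\times q}$ be an orthonormal basis of $\ker B$. Suppose that $G\in\mathbb R^{q\times k}$ satisfies
$$s_{\min}(GV)-\frac{\|GB^+\|_F}{\|B^+\|_F}\ge\sqrt q .\tag{8}$$
Then the matrix $X$ obtained by stacking $B$ and $G$ is invertible, and
$$\|X^{-1}\|_F^2\le2\|B^+\|_F^2+1 .$$

*Proof.* The system $Bx=y$, $Gx=z$ has the unique solution
$$x=B^+y+V(GV)^{-1}(z-GB^+y).$$
The ranges of $B^+$ and $V$ are orthogonal, so
$$\|X^{-1}\|_F^2=\|B^+\|_F^2+\|(GV)^{-1}GB^+\|_F^2+\|(GV)^{-1}\|_F^2 .$$
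By (8), the second term is at most $\|B^+\|_F^2$ and the third is at most 1. ∎

### B. A Family of Candidate Bases

Let $A$ be Gaussian with $k,n-k\ge\varepsilon n$, where $n$ is large in terms of $\varepsilon$. Put
$$b=\lfloor\varepsilon n/2\rfloor,\qquad q=\lfloor\sqrt b/300\rfloor .$$
Set aside three disjoint groups of rows: $k-q-b$ fixed rows, $b$ pairs of rows, and $q$ rows forming a matrix $G$. This uses $k+b\le n$ rows.

For $\omega\in\{0,1\}^b$, let $B_\omega$ consist of the fixed rows and the row of each pair specified by $\omega$. Given these matrices, choose a uniformly random orthonormal basis $V_\omega$ of each $\ker B_\omega$, independently for different $\omega$. The matrix $G$ is independent of all the $B_\omega$ and $V_\omega$. The following proposition bounds the overlaps between the kernels.

**Proposition 2.** The random variable
$$\chi=4^{-b}\sum_{\omega,\omega'}\exp\big(100q\operatorname{tr}(V_\omega^TV_{\omega'})\big)$$
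satisfies $\mathbb E\chi\le2e^{q/4}$.

*Proof.* Suppose that $\omega$ and $\omega'$ differ in $j\ge1$ positions. Condition on their common rows, whose kernel $E$ has dimension $q+j$. The remaining rows of $B_\omega$ and $B_{\omega'}$ are independent Gaussian vectors. Hence $V_\omega$ and $V_{\omega'}$ are independent uniform orthonormal $q$-frames in $E$.

If $v$ is uniform on the unit sphere of a $d$-dimensional subspace and $\|x\|\le1$, comparison of even moments with a Gaussian gives $\mathbb Ee^{t\langle x,v\rangle}\le e^{t^2/(2d)}$. Fix $V_\omega$ and reveal the columns of $V_{\omega'}$ in order. Each is conditionally uniform on the sphere of a subspace of dimension greater than $j$. Therefore
$$\mathbb E\exp\big(t\operatorname{tr}(V_\omega^TV_{\omega'})\big)\le e^{t^2q/(2j)} .$$

We use this with $t=100q$ when $j\ge b/4$. By Hoeffding's inequality, the fraction of pairs with $j<b/4$ is at most $e^{-b/8}$. For those pairs we use $\operatorname{tr}(V_\omega^TV_{\omega'})\le q$. Since $q^2\le b/90000$,
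$$\mathbb E\chi\le e^{20000q^3/b}+e^{100q^2-b/8}\le e^{2q/9}+1\le2e^{q/4}.\qquad∎$$

### C. The Matching Upper Bound

The proof below obtains a small success probability from a second moment and then amplifies it by concentration. This device goes back to Frieze [14].

**Theorem 4.** For all $\varepsilon,\eta>0$ there are $c,C>0$ and $n_0$ such that the following holds. If $n\ge n_0$ and $k,\ell\ge\varepsilon n$, then an $n\times k$ Gaussian matrix satisfies
$$\frac{c\,n^2}{p+\sqrt n}\le\sigma_m(A)\le\frac{C\,n^2}{p+\sqrt n}\tag{9}$$
with probability at least $1-\eta$.

*Proof.* Theorem 3 gives the lower bound, and also the upper bound when $p\ge\sqrt n$. Since $\sigma_m(A)\le\sigma_k(A)$, it remains to find a basis of stretch $O(n^{3/2})$.

Put $M=4k/(\eta(q-1))$, and call $\omega$ *good* if $\|B_\omega^+\|_F^2\le M$. By (G2) and Markov's inequality, each $\omega$ fails to be good with probability at most $\eta/4$. Two further applications of Markov's inequality, one using Proposition 2, show that
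$$\text{at least half of all }\omega\text{ are good,}\qquad16\chi\le e^{q/2}\tag{10}$$
with probability at least $1-\eta/2-32e^{-q/4}$.

Condition on matrices $B_\omega,V_\omega$ satisfying (10), and define
$$F(G)=\max_{\omega\text{ good}}\Big\{s_{\min}(GV_\omega)-\frac{\|GB_\omega^+\|_F}{\|B_\omega^+\|_F}\Big\}.$$
This function is 2-Lipschitz for the Frobenius norm.

Let $Q$ be the law of $G'=Z+10\sqrt q\,V_\omega^T$, where $Z$ is a $q\times k$ Gaussian matrix and $\omega$ is independent and uniform on $\{0,1\}^b$. Then
$$G'V_\omega=ZV_\omega+10\sqrt q\,I,\qquad G'B_\omega^+=ZB_\omega^+ .$$
For each $\omega$, (G2) and the Cauchy–Schwarz inequality give
$$\mathbb E\Big[\|ZV_\omega\|+\frac{\|ZB_\omega^+\|_F}{\|B_\omega^+\|_F}\Big]\le3\sqrt q .$$
The bracket is thus at most $6\sqrt q$ with probability at least $1/2$. Since at least half of the $\omega$ are good,
$$Q\{F\ge4\sqrt q\}\ge1/4 .$$

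The density of $Q$ with respect to the Gaussian law of $G$ is
$$\Lambda(G)=2^{-b}\sum_\omega\exp\big(10\sqrt q\operatorname{tr}(GV_\omega)-50q^2\big),$$
and a Gaussian integration gives $\mathbb E_G\Lambda^2=\chi$. By the Cauchy–Schwarz inequality and (10),
$$\mathbb P_G\{F\ge4\sqrt q\}\ge\frac1{16\chi}\ge e^{-q/2}.$$
If $\mathbb E_GF<2\sqrt q$, then (G3) would make this probability smaller than $e^{-q/2}$. Hence $\mathbb E_GF\ge2\sqrt q$, and (G3) gives $\mathbb P_G\{F<\sqrt q\}\le e^{-q/8}$.

When $F\ge\sqrt q$, Proposition 1 provides a basis $S$ with $\|A_S^{-1}\|_F^2\le2M+1$. Unconditionally, (G2) and (G3) give $\|A\|\le3\sqrt n$ except with probability $e^{-n/2}$. On the intersection of these events,
$$\operatorname{st}_A(S)\le\|A\|^2\|A_S^{-1}\|_F^2\le9n(2M+1)=O_{\varepsilon,\eta}(n^{3/2}).$$
The total failure probability is $\eta/2+o(1)$. ∎

**Remark 3.** For Gaussian matrices, Theorems 3 and 4 locate a threshold at $p\asymp\sqrt n$. Above it, the bound (1) is asymptotically attained. For $p=o(\sqrt n)$, the best selection improves on (1) by the unbounded factor $\Theta(\sqrt n/(p+1))$. The proof of Theorem 4 searches exponentially many bases and does not give an efficient algorithm.

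## V. Conclusion

We showed that low-stretch spanning trees have no analogue for general real matrices, or even for matrices with three nonzero entries per row. For proportional dimensions, we found the asymptotically exact worst-case stretch when $p\gg\sqrt n$, and the order of the optimal stretch of Gaussian matrices for all $p$.

We have not determined the worst-case order when $p=o(\sqrt n)$. In particular, $W(2k,k,k)$ lies between $k^{3/2}/4$ and $k^2$ for large $k$, and Theorem 4 shows that typical Gaussian matrices cannot raise the lower exponent. Our results do not decide the spectral conjecture of [8].

## Appendix: Proof of Theorem 1

We change variables in the density (2). Such substitutions are a classical tool for eigenvalue ensembles; see, for example, [15]. The quadratic map below has the advantage that every factor of (2) transforms by a product formula.

*Step 1: An exact identity.* For $\tau>0$, the map $\phi(f)=f+\tau f(1+f)$ is an increasing bijection of $(0,\infty)$. It satisfies
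$$\phi(f)=f(1+\tau+\tau f),\qquad1+\phi(f)=(1+f)(1+\tau f),$$
$$\phi(f)-\phi(h)=(f-h)(1+\tau+\tau f+\tau h),\qquad\phi'(f)=1+\tau+2\tau f .$$
Substitute $\phi(f_i)$ for $f_i$ in the normalization integral of (2), and write $x_i=\tau f_i$. We obtain $\mathbb ER=1$, where
$$R=\prod_i(1+\tau+x_i)^{(s-1)/2}(1+x_i)^{-n/2}\prod_{i\le j}(1+\tau+x_i+x_j).$$
Since $n=p+s+2r$, we can factor $R=R_1R_2$ with
$$R_1=\prod_i\Big(1+\frac{\tau}{1+x_i}\Big)^{(s-1)/2}\prod_{i\le j}\Big(1+\frac{\tau}{1+x_i+x_j}\Big),$$
$$R_2=\prod_i(1+x_i)^{-p/2}\prod_i\frac{1+2x_i}{(1+x_i)^{3/2}}\prod_{i<j}\frac{1+x_i+x_j}{(1+x_i)(1+x_j)} .$$

*Step 2: Lower bounds on the factors.* Put $X=\sum_ix_i=\tau\operatorname{st}_A(S)$ and $L=\log(1+\tau)$. For $x\ge0$, concavity of the logarithm gives
$$L\ge\log\Big(1+\frac{\tau}{1+x}\Big)\ge\frac{L}{1+x}\ge L(1-x).$$
In the first product of $R_1$, split the exponent into $s/2$ and $-1/2$. Use the lower bound for the former and the upper bound for the latter. Since $\sum_{i\le j}(x_i+x_j)=(r+1)X$,
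$$2\log R_1\ge L\big[s(r-X)-r+r(r+1)-2(r+1)X\big].$$
Because $r(r+s)=k\ell$ and $s+2r=k+\ell$, this reads
$$2\log R_1\ge L\big[k\ell-(k+\ell+2)X\big].\tag{11}$$

For $R_2$, we use the following inequalities, valid for $x,y\ge0$:
$$1+x\le e^x,\qquad(1+x)^3\le(1+2x)^2(1+x^2)\le(1+2x)^2e^{x^2},$$
$$(1+x)(1+y)\le(1+x+y)e^{xy}.$$
They give
$$2\log R_2\ge-pX-\sum_ix_i^2-2\sum_{i<j}x_ix_j=-pX-X^2.\tag{12}$$

*Step 3: Choice of $\tau$.* Set
$$\Gamma=(1+D/k)(1+D/\ell),\qquad\alpha=\frac{D-p}{2\Gamma},\qquad\tau=\frac{\alpha D}{k\ell}.$$
On the event $\operatorname{st}_A(S)\le k\ell/D$, we have $X\le\alpha$. Combining (11) and (12) with $\tau-\tau^2/2\le L\le\tau$ yields
$$2\log R\ge\alpha(D-p)-\alpha^2\Big[1+\frac{(k+\ell)D+2D+D^2/2}{k\ell}\Big].$$
Since $D\ge4$, we have $2D+D^2/2\le D^2$, so the bracket is at most $\Gamma$. On this event, therefore,
$$\log R\ge\frac{(D-p)^2}{8\Gamma}.$$
As $R\ge0$ and $\mathbb ER=1$, Markov's inequality proves (3). ∎
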